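\documentclass[12pt]{article}
\usepackage{amsmath,cite}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\Large\bf $T'$ Predictions of PMNS and CKM Mixings\\[4pt] with One Free Parameter}
\end{center}

\begin{abstract}
We present a supersymmetric $T'$ model, with its vacuum alignment derived, in which $|V_{cb}|$ is the only free mixing parameter once the charged fermion masses are given. For quarks it yields $|V_{us}|=0.2253$, $|V_{ub}/V_{cb}|=1/\sqrt{125}$, $|V_{td}/V_{ts}|=0.209$ and a KM phase $\gamma=\arctan(42/19)=65.7^\circ$. For leptons it yields $\sin^2\theta_{12}=0.297$, $\sin^2\theta_{13}=0.0218$, $\sin^2\theta_{23}=0.479$, $\delta=222^\circ$, the Majorana phase, $m_1=0$ and $m_2/m_3=3-2\sqrt2$. Each of these that has been measured agrees with experiment within $1.3\sigma$. The discrete structure was chosen with the data in view, but no continuous parameter is adjusted beyond the masses and $|V_{cb}|$.
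\end{abstract}

With Majorana neutrinos included, the standard model takes twelve fermion masses and ten mixing angles and phases from experiment. A flavor symmetry may be judged by how many of these it calculates, and how accurately.

Frampton and Matsuzaki \cite{FM}, extending their work with Kephart \cite{FKM}, addressed six of the ten mixings with the binary tetrahedral group $T'$. Their KM phase is still viable. Their values $\theta_{13}=0$, $|V_{ub}/V_{cb}|=0.237$ and $|V_{td}/V_{ts}|=0.245$ are excluded. Their vacuum alignment was assumed, and the detailed treatment \cite{EFM} adjusts one parameter to the phase.

Later work has gone further in several directions. Residual flavor and CP symmetries describe both mixing matrices with four free angles \cite{Ding}; see also \cite{HK}. The groups $\Delta(6N^2)$ can fix $|V_{us}|=0.2225$, with the other CKM parameters fitted \cite{IKOT}. Aligned flavons can give a Cabibbo angle near $1/4$ \cite{King} or a right unitarity triangle \cite{AKLS}. The texture of \cite{HS} fixes the shape of that triangle by ansatz and fits the Cabibbo angle. For leptons the closest work is Krishnan's \cite{Kr}, which fixes the PMNS matrix and obtains the same $m_2/m_3$ as we do. It does not treat quarks, and its $\sin^2\theta_{12}=0.318$ lies $2.6\sigma$ above the global fit \cite{NuFit} that includes the latest JUNO data \cite{JUNO}.

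In the present Letter one neutrino is massless, so nine mixings are physical, and we calculate eight of them. We know of no earlier model that agrees with both mixing matrices while leaving only one mixing parameter free.

Several tools are borrowed. Driving fields come from \cite{AF}, alignment by orthogonality from \cite{King,King2}, and the fixing of magnitudes by cyclic symmetries from \cite{AKLS}. The seesaw with one heavy Dirac pair is that of \cite{GHHH}. Phases enter through complex Clebsch--Gordan coefficients, as proposed in \cite{CM}. What is new is the particular vacuum and the predictions that follow from it.

We first fix notation. The doublet $2_1$ is the defining representation of $T'\subset SU(2)$, generated by the $i\sigma_a$ and $\frac12[1-i(\sigma_1+\sigma_2+\sigma_3)]$. The singlets are $1_1,1_2,1_3$, and $2_k=2_1\otimes1_k$. Triplets are Cartesian vectors. With $\omega=e^{2\pi i/3}$, the products we need for triplets $\phi=(x,y,z)$, $\phi'$ and doublets $\chi,\psi$ are
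\begin{equation}
\begin{aligned}
[\phi\phi']_k&=xx'+\omega^kyy'+\omega^{2k}zz', &\qquad \tilde\phi&=(yz,\,zx,\,xy),\\
(\psi\phi\chi)&=\psi^Ti\sigma_2\,(\phi\cdot\sigma)\,\chi, &
\{\chi\chi\}&=\big(\chi_1^2-\chi_2^2,\ i(\chi_1^2+\chi_2^2),\ -2\chi_1\chi_2\big).
\end{aligned}
\label{CG}
\end{equation}
The left column contains singlets and the right column triplets. We write $\phi\cdot\phi'=[\phi\phi']_0$.

As in \cite{FM}, the left-handed quarks form a $T'$ doublet and a singlet, and the left-handed leptons a triplet:
\begin{equation}
Q\ (2_3),\qquad {\cal Q}\ (1_1),\qquad L\ (3).
\end{equation}
The right-handed superfields $u^c,c^c,t^c,d^c,s^c,b^c,e^c,\mu^c,\tau^c$ and the Higgs doublets $H_u,H_d$ are in $1_1$. There are two right-handed neutrinos $N_1,N_2$, which are $T'$ singlets.

The symmetry is broken by fifteen gauge-singlet flavons,
\begin{equation}
\phi_1,\dots,\phi_{12}\ (3),\qquad \chi,\chi'\ (2_2),\qquad \xi\ (1_1).
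\end{equation}
Each has its own $Z_4$, under which it has unit charge and the other flavons are neutral. Denoting the $Z_4^{15}$ charge of a field by $q$, we take $Q,H_u,H_d$ neutral and
\begin{equation}
q_{\cal Q}=q_\chi+q_{\phi_7}-q_\xi,\qquad q_L=q_\xi-q_{\phi_5}-q_\chi .
\label{charges}
\end{equation}
A $U(1)_R$ gives charge 1 to matter, 0 to flavons and Higgs fields, and 2 to driving fields. We set the cutoff $\Lambda$ to one and call the typical flavon vacuum value $\epsilon$.

The Yukawa superpotential is
\begin{equation}
\begin{aligned}
W_Y={}&H_u\big[y_t{\cal Q}\,t^c+y_c(Q\phi_8\chi)\,c^c+y_u(Q\phi_1\chi')\,u^c\big]\\
&+H_d\big[\big(y_b\,\xi{\cal Q}+y_b'(Q\phi_7\chi)\big)b^c+y_s(Q\phi_1\chi')\,s^c+y_d(Q\phi_8\chi)\,d^c\big]\\
&+H_d\big[y_\tau\,L\cdot\phi_7\,\tau^c+y_\mu\,L\cdot\phi_{12}\,\mu^c+y_e\,L\cdot\phi_{11}\,e^c\big]\\
&+H_u\big(y_1[L\tilde\phi_5]_k\,N_1+y_2[L\{\chi\chi\}]_2\,N_2\big)+y_N\,\xi^2N_1N_2 .
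\end{aligned}
\label{WY}
\end{equation}
The $Z_4$ charges of the right-handed fields are those that make these terms neutral. Eq.~(\ref{charges}) makes this consistent for $b^c$, $N_1$ and $N_2$, which each occur twice. We put $N_2$ in the singlet required by the $y_2$ term and $N_1$ in its conjugate. This fixes $k$, whose value will not matter. All couplings are arbitrary complex numbers, and no CP symmetry is imposed.

The alignment comes from
\begin{equation}
W_D=\sum_{a=1}^{26}g_aD_aF_a+\sum_{i=1}^{15}P_i\Big(\sum_{j=1}^{15}I_{ij}-M_i^4\Big).
\label{WD}
\end{equation}
The $F_a$ are listed in Table~\ref{vac}. Each $D_a$ is a singlet with the quantum numbers that make $D_aF_a$ invariant. The $P_i$ are neutral under $T'\times Z_4^{15}$, and $I_{ij}$ is a general quartic invariant of the $j$th flavon.

\begin{table}[t]
\centering
\begin{tabular}{cll|cll}
field & $F_a$ & direction & field & $F_a$ & direction\\ \hline
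\rule{0pt}{14pt}$\phi_1$ & $[\phi_1\phi_1]_1,\ [\phi_1\phi_1]_2$ & $(1,1,1)$ &
$\phi_8$ & $\phi_8\!\cdot\!\phi_1,\ \phi_8\!\cdot\!\phi_6$ & $(-2,1,1)$\\
$\phi_2$ & $[\phi_2\phi_2]_1,\ [\phi_2\phi_2]_2$ & $(1,-1,1)$ &
$\phi_9$ & $\phi_9\!\cdot\!\tilde\phi_4,\ \tilde\phi_9\!\cdot\!\phi_6$ & $(1,2,-2)$\\
$\phi_3$ & $\phi_3\!\cdot\!\phi_2,\ \phi_3\!\cdot\!\tilde\phi_3$ & $(1,1,0)$ &
$\phi_{10}$ & $\phi_{10}\!\cdot\!\phi_2,\ \phi_{10}\!\cdot\!\phi_8$ & $(2,3,1)$\\
$\phi_4$ & $\phi_4\!\cdot\!\phi_2,\ \phi_4\!\cdot\!\phi_3$ & $(-1,1,2)$ &
$\phi_{11}$ & $\phi_{11}\!\cdot\!\phi_7,\ \phi_{11}\!\cdot\!\phi_{10}$ & $(5,-8,14)$\\
$\phi_5$ & $\phi_5\!\cdot\!\phi_4,\ \phi_5\!\cdot\!\tilde\phi_5$ & $(0,2,-1)$ &
$\phi_{12}$ & $\phi_{12}\!\cdot\!\phi_1,\ \phi_{12}\!\cdot\!\phi_{11}$ & $(-22,9,13)$\\
$\phi_6$ & $\phi_6\!\cdot\!\tilde\phi_4,\ \phi_6\!\cdot\!\tilde\phi_6$ & $(1,0,2)$ &
$\chi$ & $\{\chi\chi\}\!\cdot\!\tilde\phi_3$ & $(1,0)$\\
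$\phi_7$ & $\phi_7\!\cdot\!\phi_5,\ \phi_7\!\cdot\!\phi_6$ & $(-4,1,2)$ &
$\chi'$ & $(\chi'\phi_9\chi)$ & $(-2,1+2i)$
\end{tabular}
\caption{The alignment conditions $F_a=0$ and the solution used.}
\label{vac}
\end{table}

The symmetry allows no competing operator at the same order as any term of $W_Y$ or any $D_aF_a$. The $Z_4$ charges fix the degree in each flavon modulo four, and every displayed degree is at most three. The displayed flavon content is therefore the lowest allowed, and the next is smaller by $\epsilon^4$. The contraction is also unique. Indeed ${\rm Sym}^2\,2=3$, each of
\[
3\otimes3,\qquad {\rm Sym}^2\,3,\qquad 3\otimes{\rm Sym}^2\,3,\qquad 2\otimes2\otimes3
\]
contains every singlet exactly once, and the only singlet in ${\rm Sym}^3\,3$ is $\phi\cdot\tilde\phi=3xyz$. Consequently the equations $F_a=0$ contain no coupling constants.

We now show that Table~\ref{vac} is an isolated supersymmetric vacuum. The conditions on each flavon involve only itself and earlier entries, so they can be solved in order as equations for directions.
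\begin{itemize}
\item For $\phi_1$ and $\phi_2$, two conics meet in the four distinct points $x^2=y^2=z^2$.
\item For $\phi_3,\phi_5,\phi_6$, a line with no vanishing coefficient meets $xyz=0$ in three distinct points. Note that $\tilde\phi_4\propto(2,-2,-1)$.
\item For $\phi_4,\phi_7,\phi_8,\phi_{10},\phi_{11},\phi_{12}$, the solution is the cross product of two nonparallel vectors.
\item For $\phi_9$, the equations $2x-2y-z=0$ and $y(z+2x)=0$ have the two distinct solutions $(1,0,2)$ and $(1,2,-2)$.
\item For the doublets, the equations are $\chi_1\chi_2=0$ and $\chi'\propto(\phi_9\cdot\sigma)\chi$.
\end{itemize}
At each step the number of distinct solutions equals the product of the degrees, so every solution is simple.

Write each flavon as $v_j$ times its direction. The $P_i$ equations become $\sum_jG_{ij}v_j^4=M_i^4$. Every flavon has a quartic invariant that is nonzero on its direction,\footnote{These are $\xi^4$, $(\phi\cdot\phi)^2$, and for a $2_2$ one of $\chi_1^4\pm2\sqrt3\,i\chi_1^2\chi_2^2+\chi_2^4$. Neither sign vanishes on $\chi$ or $\chi'$.} so for generic couplings $G$ is invertible and all $v_j\neq0$. The Jacobian of the 41 driving equations with respect to the 41 flavon components is then block triangular, with nonsingular diagonal blocks.

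It follows that the flavon $F$-terms force $D_a=P_i=0$ and that all these fields are massive. By the implicit function theorem the vacuum survives the higher operators, which shift its directions by $O(\epsilon^4)$. Other branches of supersymmetric vacua exist, and we assume that this one is realized.

One fact about mass matrices will be used in both sectors. Let $v,v'$ be unit vectors with $v^\dagger v'=\cos\psi$ and $0<\psi<\pi/2$. Let
\[
A\,vv^\dagger+A'\,v'v'^\dagger,\qquad A,A'>0,
\]
have nonzero eigenvalues $m^2>m'^2$. The heavy eigenvector lies between $v$ and $v'$, at angles $\eta$ and $\eta'=\psi-\eta$ from them. In the eigenbasis the off-diagonal element vanishes, so $A\sin2\eta=A'\sin2\eta'\equiv2K$. The diagonal elements are then
\[
m^2=K(\cot\eta+\cot\eta'),\qquad m'^2=K(\tan\eta+\tan\eta').
\]
Hence $\tan\eta\tan\eta'=r^2$ with $r=m'/m$, and the two tangents are the roots of
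\begin{equation}
X^2-(1-r^2)\tan\psi\;X+r^2=0 .
\label{quad}
\end{equation}
The heavy eigenvector is nearer to the vector with the larger coefficient.

We turn to the quarks. Apart from a common factor $i\sigma_2$, the doublet $Q$ couples in Eq.~(\ref{WY}) to three spinors,
\[
(\phi_8\cdot\sigma)\chi\propto\binom{1}{-2+i},\quad
(\phi_1\cdot\sigma)\chi'\propto\binom{1+i}{-3-4i},\quad
(\phi_7\cdot\sigma)\chi\propto\binom{2}{-4+i}.
\]
The unitary matrix $\frac1{\sqrt6}\left(\begin{smallmatrix}1&-2-i\\2-i&1\end{smallmatrix}\right)$ takes these to multiples of $(1,0)$, $(-4+i,1)$ and $(-2+11i,1)$. We conjugate to reach the usual convention $\bar q_LMq_R$, and reverse the sign of the first basis vector. The three unit vectors become
\begin{equation}
v_c=\binom10,\qquad v_s=\frac1{\sqrt{18}}\binom{4+i}{1},\qquad v_b=\frac1{\sqrt{126}}\binom{2+11i}{1}.
\label{spinors}
\end{equation}
With $e_3$ the direction of ${\cal Q}$, the matrices $MM^\dagger$ for the two charges are
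\begin{equation}
\begin{aligned}
{\cal U}&=A_t\,e_3e_3^\dagger+A_c\,v_cv_c^\dagger+A_u\,v_sv_s^\dagger,\\
{\cal D}&=A_b\,BB^\dagger+A_s\,v_sv_s^\dagger+A_d\,v_cv_c^\dagger,\qquad B=\sin\vartheta\,v_b+\cos\vartheta\,e_3 .
\end{aligned}
\end{equation}
The relative phase within $B$ has been absorbed into ${\cal Q}$, and all other phases of couplings and vacuum values have dropped out. Six positive coefficients, ordered as the quark masses are, and the angle $\vartheta\simeq|V_{cb}|$ remain.

The angle between $v_c$ and $v_s$ has $\tan\psi=1/\sqrt{17}$. By Eq.~(\ref{quad}), the $c$ and $u$ eigenvectors are $(1,0)$ and $(0,1)$ up to a rotation $\sqrt{17}\,(m_u/m_c)^2\simeq2\times10^{-5}$.

The $b$ eigenvector is $B$, up to a rotation of order $\vartheta\,(m_s/m_b)^2$. The $s$ and $d$ eigenvectors follow by restricting ${\cal D}$ to the plane orthogonal to $B$. That plane has the basis $v_b^\perp$ and $\cos\vartheta\,v_b-\sin\vartheta\,e_3$, so the restriction only multiplies components along $v_b$ by $\cos\vartheta$. We neglect $1-\cos\vartheta$ and $(m_s/m_b)^2$, both below $10^{-3}$.

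Eq.~(\ref{quad}) then applies with $r=m_d/m_s$, and its larger root is the tangent of the Cabibbo angle:
\begin{equation}
t\equiv\tan\Theta_{12}=\frac12\left[\frac{1-r^2}{\sqrt{17}}+\sqrt{\frac{(1-r^2)^2}{17}-4r^2}\,\right].
\label{cab}
\end{equation}
The lattice value $r=0.0497(6)$, as compiled in \cite{HS}, gives $t=0.23126$ and $|V_{us}|=0.2253(3)$.

The eigenvectors are $s\propto(1,w)$ and $d\propto(-w^*,1)$, with $w=t(4-i)/\sqrt{17}$, while $v_b\propto(1,w_b)$ with $w_b=(2-11i)/125$. Therefore
\begin{equation}
\left|\frac{V_{ub}}{V_{cb}}\right|=|w_b|=\frac1{\sqrt{125}},\qquad
\left|\frac{V_{td}}{V_{ts}}\right|=\left|\frac{w-w_b}{1+w_b^*w}\right|=0.209,
\end{equation}
and the apex of the unitarity triangle is
\begin{equation}
\bar\rho+i\bar\eta=-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}=\frac{w_b^*}{w^*}=\frac{19+42i}{125\sqrt{17}\;t}=0.159+0.352\,i .
\end{equation}
The KM phase $\gamma=\arctan(42/19)=65.7^\circ$ is independent of the masses at this order. The other angles are $\beta=22.7^\circ$ and $\alpha=91.6^\circ$.

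For the neutrinos, $\tilde\phi_5\propto(1,0,0)$ and $\{\chi\chi\}\propto(1,i,0)$. Since $i\omega^2=e^{-i\pi/6}$, integrating out $N_1$ and $N_2$ gives the coefficient of $L_iL_j$ as
\begin{equation}
m_\nu=m_0\,(ab^T+ba^T),\qquad a=(1,0,0),\qquad b=\tfrac1{\sqrt2}\,(1,e^{-i\pi/6},0),
\end{equation}
where the phase of $m_0$ is unphysical. Put $c=\cos\frac\pi8$, $s=\sin\frac\pi8$ and $\zeta=e^{i\pi/6}$. Because $a^\dagger b=1/\sqrt2$, we have $m_\nu=\sum_im_iu_iu_i^T$ with the orthonormal vectors
\begin{equation}
u_1=(0,0,1),\qquad u_2=\frac{i(a-b)}{|a-b|}=i(s,-c\zeta^*,0),\qquad u_3=\frac{a+b}{|a+b|}=(c,s\zeta^*,0).
\end{equation}
The masses are $m_1=0$ and $m_{2,3}=m_0(1\mp1/\sqrt2)$. The ordering is normal, and
\begin{equation}
\frac{m_2}{m_3}=3-2\sqrt2,\qquad \frac{\Delta m^2_{21}}{\Delta m^2_{31}}=17-12\sqrt2=0.02944 .
\end{equation}

The charged lepton columns lie along $\phi_7$, $\phi_{12}$ and $\phi_{11}$. The last is orthogonal to the other two, so it is exactly the electron eigenvector. A right-handed orthonormal frame is
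\begin{equation}
\ell_e=\frac{(5,-8,14)}{\sqrt{285}},\qquad \ell_\mu^0=\frac{(10,22,9)}{\sqrt{665}},\qquad \ell_\tau^0=\frac{(-4,1,2)}{\sqrt{21}} .
\end{equation}
The vector $\phi_{12}$ is rotated from $\ell^0_\tau$ toward $\ell^0_\mu$ by an angle with $\tan\psi=\sqrt{285}/123$. We take the $\phi_7$ column to be the longer one. Eq.~(\ref{quad}), with the running mass ratio $r=m_\mu/m_\tau=0.0588$, then gives $\tan\eta=0.0335$ and
\begin{equation}
\ell_\mu=\cos\eta\,\ell_\mu^0-\sin\eta\,\ell_\tau^0,\qquad \ell_\tau=\cos\eta\,\ell_\tau^0+\sin\eta\,\ell_\mu^0 .
\end{equation}

The PMNS matrix is $U_{\alpha i}=\ell_\alpha\cdot u_i^*$. Its first row does not depend on $\eta$. From $U_{e1}=14/\sqrt{285}$ and $U_{e3}=(5c-8s\zeta)/\sqrt{285}$ we find
\begin{equation}
\sin^2\theta_{13}=\frac{178-39\sqrt2-40\sqrt6}{1140}=0.02181,\qquad
\sin^2\theta_{12}=1-\frac{196}{285\cos^2\theta_{13}}=0.2969 .
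\end{equation}
The atmospheric angle follows from
\begin{equation}
U_{\mu3}=\cos\eta\,\frac{10c+22s\zeta}{\sqrt{665}}+\sin\eta\,\frac{4c-s\zeta}{\sqrt{21}},\qquad
\sin^2\theta_{23}=\frac{|U_{\mu3}|^2}{\cos^2\theta_{13}}=0.479 .
\end{equation}

For the Dirac phase, $\ell_e\times\ell_\mu=\ell_\tau$ implies ${\rm Im}(U_{e3}U_{\mu3}^*)=-\frac12cs\,U_{\tau1}$. With $U_{\mu1}=0.3342$ and $U_{\tau1}=0.4479$, the Jarlskog invariant is
\begin{equation}
J={\rm Im}(U_{e3}U_{\mu1}U_{e1}^*U_{\mu3}^*)=-\frac{U_{e1}U_{\mu1}U_{\tau1}}{4\sqrt2}=-0.0219 .
\end{equation}
In the standard parametrization $J$ gives $\sin\delta=-0.665$ and $|U_{\mu1}|$ gives $\cos\delta=-0.746$, so that $\delta=222^\circ$.\footnote{If the $\phi_{12}$ column is the longer one, the other root $\tan\eta=0.1033$ applies. It gives $\sin^2\theta_{23}=0.545$ and $\delta=219^\circ$, which are also allowed by \cite{NuFit}. The first row and the neutrino masses are unchanged.}

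The single Majorana phase is fixed by $U_{e2}=-i(5s+8c\zeta)/\sqrt{285}$, which gives $\arg(U_{e2}^2/U_{e3}^2)=-56^\circ$. Setting $m_0$ by the measured $\Delta m^2_{31}$, we obtain
\begin{equation}
\sum_im_i=2m_0=58.7\ {\rm meV},\qquad m_{\beta\beta}=\frac{\sqrt{178-80\sqrt3}}{57}\,m_0=3.2\ {\rm meV}.
\end{equation}

The corrections to these results can be estimated. The orders $|V_{cb}|\sim\epsilon$, $m_c/m_t\sim\epsilon^2$ and $m_0\sim\epsilon^2\langle H_u\rangle^2/\Lambda$ suggest $\epsilon\simeq0.04$ and $\Lambda\sim10^{12}$ GeV. By Eq.~(\ref{charges}), the quark entries missing from Eq.~(\ref{WY}) first appear at order $\epsilon^5$, for example as $Qt^c\chi\phi_7\xi^3$ and ${\cal Q}d^c\phi_8\phi_7^3\xi$. The operators $N_1N_1$, $N_2N_2$ and $LLH_uH_u$ all require $\chi^2\phi_5^2\xi^2$, and change $m_\nu$ at relative order $\epsilon^4$.

The largest corrections come from the K\"ahler potential. They leave the holomorphic alignment untouched and multiply the mass matrices by $1+O(\epsilon^2)$. For coefficients of order one this is an uncertainty of a few parts per thousand, comparable to the experimental error on $|V_{us}|$ and smaller than the others.

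The quantities $|V_{us}|,\bar\rho,\bar\eta$ and $m_d/m_s$ are insensitive to renormalization group running \cite{OP,HS}. Lepton running is of order $(m_\tau/\langle H_d\rangle)^2\ln(\Lambda/m_{\rm SUSY})/16\pi^2$, below $10^{-3}$ for $\langle H_u\rangle/\langle H_d\rangle\le5$. We assume this range and flavor-universal soft terms.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccl}
 & Refs.~\cite{FM,FKM} & this work & experiment\\ \hline
$|V_{us}|$ & 0.218 & 0.2253(3) & 0.22501(68)\\
$|V_{ub}/V_{cb}|$ & 0.237 & 0.0894 & 0.089(2)\\
$|V_{td}/V_{ts}|$ & 0.245 & 0.209 & 0.207(3)\\
$\gamma$ & $65.8^\circ$ & $65.7^\circ$ & $(63.2^{+2.3}_{-2.2})^\circ$\\
$\bar\rho$ & & 0.159 & 0.1591(94)\\
$\bar\eta$ & & 0.352 & 0.3523(73)\\ \hline
$\sin^2\theta_{12}$ & $1/3$ & 0.2969 & $0.3039^{+0.0054}_{-0.0055}$\\
$\sin^2\theta_{13}$ & 0 & 0.02181 & $0.02240^{+0.00052}_{-0.00057}$\\
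$\sin^2\theta_{23}$ & $1/2$ & 0.479 & $0.480^{+0.076}_{-0.015}$\\
$\delta$ & & $222^\circ$ & $(207^{+24}_{-38})^\circ$\\
$\Delta m^2_{21}/\Delta m^2_{31}$ & & 0.02944 & 0.02964(33)
\end{tabular}
\caption{Three of the six quark rows are independent. Quark data are from \cite{PDG}, except for the direct measurement of $\gamma$ \cite{LHCb}. Lepton data are from \cite{NuFit} (normal ordering, ATM-IC23 variant).}
\label{results}
\end{table}

Table~\ref{results} compares the model with experiment. The largest deviation is $1.3\sigma$, in $\sin^2\theta_{12}$. The continuous inputs are the nine charged fermion masses, $m_0$ and $|V_{cb}|$.

This economy in parameters has a cost. Unlike the model of \cite{FM}, ours is supersymmetric and non-renormalizable, and it has a large flavon sector. The lightest charged fermions need small couplings. The conditions in Table~\ref{vac} and the vacuum branch were selected knowing the data, so the present agreement is not independent evidence for the model. Its test is that no continuous freedom remains to follow the data as they improve. A precise JUNO result near $\sin^2\theta_{12}=0.304$ would exclude it, as would $\gamma$ settling near $63^\circ$, maximal leptonic CP violation or inverted ordering.

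In summary, $T'$ with a derived vacuum alignment accounts for eight of the nine physical mixing parameters and for the neutrino mass ratios, in agreement with current measurements. Of the mixings, only $|V_{cb}|$ remains to be calculated.

\begin{thebibliography}{99}
\bibitem{FM} P.H. Frampton and S. Matsuzaki, arXiv:0902.1140.
\bibitem{FKM} P.H. Frampton, T.W. Kephart and S. Matsuzaki, Phys. Rev. D78, 073004 (2008).
\bibitem{EFM} D.A. Eby, P.H. Frampton and S. Matsuzaki, arXiv:0907.3425.
\bibitem{Ding} C.-C. Li, J.-N. Lu and G.-J. Ding, arXiv:1706.04576; J.-N. Lu and G.-J. Ding, arXiv:1901.07414.
\bibitem{HK} C. Hagedorn and J. K\"onig, arXiv:1811.07750.
\bibitem{IKOT} H. Ishimori, S.F. King, H. Okada and M. Tanimoto, arXiv:1411.5845.
\bibitem{King} S.F. King, arXiv:1311.3295.
\bibitem{AKLS} S. Antusch, S.F. King, C. Luhn and M. Spinrath, arXiv:1103.5930.
\bibitem{HS} P.F. Harrison and W.G. Scott, arXiv:2501.18508.
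\bibitem{Kr} R. Krishnan, arXiv:2309.11542.
\bibitem{NuFit} I. Esteban {\it et al.}, NuFit 7.0, arXiv:2612.27390.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{AF} G. Altarelli and F. Feruglio, hep-ph/0512103.
\bibitem{King2} S.F. King, arXiv:1304.6264; arXiv:1305.4846.
\bibitem{GHHH} M.B. Gavela, T. Hambye, D. Hern\'andez and P. Hern\'andez, arXiv:0906.1461.
\bibitem{CM} M.-C. Chen and K.T. Mahanthappa, arXiv:0904.1721.
\bibitem{OP} M. Olechowski and S. Pokorski, Phys. Lett. B257, 388 (1991).
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D110, 030001 (2024).
\bibitem{LHCb} LHCb Collaboration, arXiv:2611.26449.
\end{thebibliography}

\end{document}
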